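\documentclass[11pt,a4paper]{llncs}
\usepackage{amssymb,amsmath}
\usepackage{fullpage}

\newcommand{\intro}[1]{\emph{#1}}
\newcommand{\ints}{\mathbb{Z}}
\newcommand{\rk}[1]{\lVert #1\rVert}

\begin{document}

\title{Factorisation forests by a greedy sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{A short proof for all linear orderings}
\institute{}
\maketitle

\begin{center}
finite semigroups, linear orderings, ramseyan splits.
\end{center}

\begin{abstract}
Colcombet extended Simon's theorem of \emph{factorisation forests} to infinite
words. He showed that an additive labelling of a complete linear ordering by a
finite semigroup~$S$ has a ramseyan split of height at most~$3|S|$, and at
most~$|S|$ over an ordinal.

We give a short proof of this theorem. It consists of one greedy construction
and one colouring lemma. All it needs to know about~$S$ is that a surjection
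between finite sets of the same size is injective.

The proof applies to every linear ordering. It gives height~$2|S|-1$, which we
show to be optimal, and height~$|S|$ over ordinals. The deterministic variant of
the theorem follows from the same construction in a few lines.
\end{abstract}

\section{Introduction}

The theorem of factorisation forests is due to Simon~\cite{simon90}. Given a
morphism from words to a finite semigroup~$S$, it decomposes each word into a
tree of height linear in~$|S|$, whose nodes either are binary or have children
that all evaluate to one idempotent. Simon's bound of~$9|S|$ was lowered
to~$7|S|$ by Chalopin and Leung~\cite{chalopinleung04}, and to~$3|S|$ by
Colcombet~\cite{colcombet07} and independently by
Kufleitner~\cite{kufleitner07}. Finer bounds, which we do not pursue, appear
in~\cite{kufleitner08,colcombet21}.

Colcombet obtained his bound by replacing trees with \emph{ramseyan splits},
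which also make sense for infinite words. The main theorem
of~\cite{colcombet07} provides such splits of height~$3|S|$ for complete linear
orderings, and of height~$|S|$ for ordinals. A second theorem constructs a weaker
kind of split deterministically, from left to right. The first result was later
improved to height~$2|S|$ for all linear orderings (\cite{colcombet10}, as stated
in \cite[Theorem~33]{ccp18}). These theorems are used in the study of logic and
automata over linear orderings~\cite{ccp18,braipsonclara26}, and in graph
theory~\cite{bonamypilipczuk19}.

As far as we know, all the proofs that reach a linear bound rely on the theory of
Green's relations. The one in~\cite{colcombet07} deals in turn with groups,
regular $\mathcal D$-classes and general semigroups. The last step is done
separately for ordinals and for complete orderings, each time with a regular and
a nonregular case. Complete orderings call for two more lemmas, one on fixpoints
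and one resting on Hausdorff's theorem, and the deterministic variant has a case
analysis of its own. Other arguments use the Krohn--Rhodes
decomposition~\cite{simon92} or inductions in the style of local
divisors~\cite{diekertkufleitner16,gastinkrishna18}. They do not give a linear
bound, and are limited to finite words or $\omega$-words.

The purpose of this paper is to give a direct proof. We attach to each element
of~$S$ an integer, its rank, which cannot increase under multiplication. For each
rank~$r$, starting with the largest, we thin out the ordering greedily until no
value of rank~$r$ is left. A point is dropped because of some point that was kept,
its \emph{anchor}. The main observation is that the anchor is the nearest
surviving point on its side, and that it can serve as an origin for colouring all
the points it has eliminated. The colours are elements of~$S$. Since an anchor lies
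either to the left or to the right, the height is at most~$2|S|$. Over an ordinal
it always lies to the left, and the height is at most~$|S|$. There is no group
case, no notion of regularity, and no use of suprema or of the structure of
linear orderings.

Several ingredients come from earlier work. Colouring a point by the value that
separates it from an origin is the usual argument for groups. Also recording the
right ideal that leaves the point is half of the pair of an $\mathcal L$-class
and an $\mathcal R$-class used in~\cite{colcombet07,kufleitner07}. Our blocks play
the role of the smooth words in Boja\'nczyk's proof for finite
words~\cite{bojanczyk20}. Colcombet's proof for ordinals, the closest to ours,
already selects points greedily and adds a least point to the ordering; it
treats the $\mathcal D$-classes in the opposite order. Finally, our rank is
modelled on the rank of a transformation. Specialists will recognise counting
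substitutes for stability and for Green's lemma in Lemmas~\ref{lemma:rank}
and~\ref{lemma:block}. None of these results is assumed here.

Section~\ref{section:definitions} fixes the notation.
Section~\ref{section:standard} recalls factorisation trees and splits, and how the
former are obtained from the latter. Section~\ref{section:main} proves the main
theorem and the optimality of its bound. Section~\ref{section:deterministic}
derives the deterministic variant.

\section{Definitions}
\label{section:definitions}

\subsection{Linear orderings}

We identify a linear ordering~$\alpha$ with its set of \intro{points}, and write
$[x,y]$ and $]-\infty,x]$ for intervals. A subset is \intro{convex} if it
contains every point lying between two of its points. It is an \intro{initial}
(resp. \intro{final}) \intro{segment} if it is downward (resp. upward) closed. As
in~\cite{colcombet07}, we work with the axiom of choice.

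\subsection{Semigroups and additive labellings}

Throughout, $S$ is a nonempty finite semigroup, and $S^1$ is $S$ with a neutral
element~$1$ adjoined. An \intro{additive labelling} of~$\alpha$ assigns an element
$\sigma(x,y)\in S$ to all $x<y$ in~$\alpha$, in such a way that
\[
\sigma(x,y)\,\sigma(y,z)=\sigma(x,z)\qquad\text{whenever } x<y<z\ .
\]
By convention $\sigma(x,x)=1$. The \intro{values on} a subset~$\beta$ of~$\alpha$
are the elements $\sigma(x,y)$ with $x<y$ in~$\beta$. We call $\beta$
\intro{homogeneous} if they are all equal to one idempotent. Sets with at most one
point are homogeneous.

\section{Factorisation trees and ramseyan splits}
\label{section:standard}

\subsection{Simon's theorem}

Let $\varphi$ be a morphism from~$A^+$ to~$S$. A \intro{ramseyan factorisation
tree} of $u\in A^+$ is an ordered tree whose leaves spell~$u$, with the following
property: each inner node either has two children, or has children whose words
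are all sent by~$\varphi$ to the same idempotent. A single leaf has height~$0$.

\begin{theorem}[\cite{simon90}, with the bound of \cite{colcombet07,kufleitner07}]
\label{theorem:simon}
Each word in~$A^+$ has a ramseyan factorisation tree of height at most~$3|S|$.
\end{theorem}

\subsection{From splits to trees}

The following notions are those of~\cite{colcombet07}. A \intro{split of
height~$N$} of~$\alpha$ is a mapping $s:\alpha\to\{1,\dots,N\}$, and $s(x)$ is the
\intro{level} of~$x$. Two points of level~$k$ are \intro{$k$-neighbours} if no
point between them has a level smaller than~$k$. This is an equivalence relation
on the points of level~$k$. The split is \intro{ramseyan} for~$\sigma$ if, for
all~$k$, every class of $k$-neighbours is homogeneous.

Theorem~\ref{theorem:main} below gives each finite ordering a ramseyan split of
height at most~$|S|$. We recall why this implies Theorem~\ref{theorem:simon}.

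\begin{proof}[of Theorem~\ref{theorem:simon}]
Consider the cuts between consecutive letters of~$u$. Label two cuts by the image
under~$\varphi$ of the factor they enclose, and take a ramseyan split of height at
most~$|S|$. We show by induction on~$h$ that a nonempty factor~$v$ whose inner cuts
use at most~$h$ levels has a ramseyan tree of height at most~$3h$. This is clear
for a letter. Otherwise, cut~$v$ at its inner cuts of least level, obtaining
$v=v_0v_1\cdots v_m$. Each~$v_i$ has a tree of height at most $3(h-1)$. The chosen
cuts are neighbours, so $v_1,\dots,v_{m-1}$ are sent to the same idempotent. Gather
them under one node if there are several, then attach $v_0$ and~$v_m$ using at most
two binary nodes.\qed
\end{proof}

\section{Ramseyan splits of arbitrary linear orderings}
\label{section:main}

This section establishes the following result, which contains the main theorem
of~\cite[Section~4]{colcombet07}.

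\begin{theorem}\label{theorem:main}
Let $\sigma$ be an additive labelling of a linear ordering~$\alpha$ by a finite
semigroup~$S$. Then $\sigma$ has a ramseyan split of height at most $2|S|-1$. If
$\alpha$ is well ordered, it has one of height at most~$|S|$.
\end{theorem}

Section~\ref{subsection:rank} introduces ranks, Section~\ref{subsection:proof}
contains the proof, and Section~\ref{subsection:optimal} shows that $2|S|-1$ cannot
be improved.

\subsection{On ranks}
\label{subsection:rank}

The \intro{rank} of $a\in S^1$ is the positive integer
\[
\rk a=|aS^1|+|S^1a|\ .
\]
We write $S_r$ for the set of elements of~$S$ of rank~$r$.

\begin{lemma}\label{lemma:rank}
Let $a,b\in S^1$.
\begin{enumerate}
\item[(a)] $\rk{ab}\leq\rk a$ and $\rk{ab}\leq\rk b$.
\item[(b)] If $\rk{ab}=\rk a$, then $abS^1=aS^1$.
\item[(c)] If $\rk{ab}=\rk b$, then $t\mapsto at$ is injective on~$bS^1$.
\end{enumerate}
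\end{lemma}
\begin{proof}
The set $abS^1$ is a subset of~$aS^1$, and is the image of~$bS^1$ under
$t\mapsto at$. It is therefore no larger than either. Symmetrically, $S^1ab$ is no
larger than $S^1a$ or~$S^1b$. This gives~(a), and shows that equal ranks force
equality in both summands. Thus the inclusion is an equality in case~(b), and the
surjection is a bijection in case~(c).\qed
\end{proof}

\subsection{Proof of Theorem~\ref{theorem:main}}
\label{subsection:proof}

\subsubsection*{Case of a single rank.}

\begin{lemma}\label{lemma:block}
Let $\beta$ be a set of points with a least element~$y$, such that all values
on~$\beta$ have rank~$r$. There is a mapping $c:\beta\setminus\{y\}\to S_r$ whose
fibres are homogeneous.
\end{lemma}
\begin{proof}
We may assume $\beta\neq\{y\}$. For nonmaximal $x\in\beta$, put
$I(x)=\sigma(x,z)S^1$, where $z>x$ is in~$\beta$. By Lemma~\ref{lemma:rank}(b), this
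does not depend on~$z$. If $\beta$ has a maximal point~$x$, put $I(x)=I(y)$. The
\intro{type} of a point $x>y$ of~$\beta$ is the pair $(\sigma(y,x),I(x))$.

\emph{The points of a given type $(a,I)$ form a homogeneous set.}
Let $x<x'$ have this type, and let $m=\sigma(x,x')$. Then $I=mS^1$ and $am=a$. Since
$a$ and~$m$ both have rank~$r$, Lemma~\ref{lemma:rank}(c) shows that $m$ is the only
$t\in I$ with $at=a$. Hence $m$ depends only on~$(a,I)$. As $t=m^2$ is also a
solution, $m$ is idempotent.

\emph{The type can be coded by an element of~$S_r$.}
For each set~$I$ that occurs, fix $u_I\in S^1$ with $u_II=I(y)$. This is possible
because $I=\sigma(x,z)S^1$ for some $x<z$ in~$\beta$, and then $\sigma(y,x)I=I(y)$.
Now let $x>y$ be in~$\beta$. Since $\sigma(y,x)\in I(y)$, we can choose
\[
c(x)\in I(x)\qquad\text{such that}\qquad u_{I(x)}\,c(x)=\sigma(y,x)\ .
\]
Write $I(x)=bS^1$ with $b$ of rank~$r$. By Lemma~\ref{lemma:rank}(a),
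$r=\rk{\sigma(y,x)}\leq\rk{c(x)}\leq\rk b=r$. So $c(x)\in S_r$, and
$c(x)S^1=I(x)$ by Lemma~\ref{lemma:rank}(b). Thus $c(x)$ determines $I(x)$, and then
$\sigma(y,x)$ by the displayed equation.\qed
\end{proof}

Reversing both the ordering and the product changes neither the ranks nor the
homogeneous sets. The lemma therefore also holds when $y$ is the greatest element
of~$\beta$.

\subsubsection*{Adding an origin.}

Assume that $\alpha$ is nonempty, and fix $a_0\in S$. We add a point~$\bot$ below
all of~$\alpha$. If $\alpha$ has a least point~$0$, we set
$\sigma(\bot,x)=a_0\,\sigma(0,x)$. In general, take an ultrafilter on~$\alpha$
containing all the sets $]-\infty,x]$. Let $\sigma(\bot,x)$ be the element of~$S$
that equals $a_0\,\sigma(y,x)$ for almost all $y\leq x$. The labelling remains
additive: for $x<z$ in~$\alpha$ and almost all~$y$,
\[
\sigma(\bot,x)\,\sigma(x,z)=a_0\,\sigma(y,x)\,\sigma(x,z)
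=a_0\,\sigma(y,z)=\sigma(\bot,z)\ .
\]

\subsubsection*{The sieve.}

Fix a well-ordering~$\prec$ of $\alpha\cup\{\bot\}$ that starts with~$\bot$. If
$\alpha$ is well ordered, take $<$ itself. Let $R$ be the largest rank of an element
of~$S$. We construct sets
\[
\alpha\cup\{\bot\}=\alpha_R\supseteq\alpha_{R-1}\supseteq\dots\supseteq\alpha_0
\]
such that all values on~$\alpha_r$ have rank at most~$r$.

\intro{Stage~$r$}, for $r=R,\dots,1$, runs through~$\alpha_r$ in the order~$\prec$.
A point~$x$ is \intro{dropped} if, for some point~$y$ already kept during this stage,
the value on $\{x,y\}$ has rank~$r$. The first such~$y$ is the \intro{anchor} of~$x$.
Otherwise $x$ is \intro{kept}. The kept points form~$\alpha_{r-1}$, on which all
values have rank less than~$r$, as required.

The point~$\bot$ is always kept, and ranks are positive. Hence $\alpha_0=\{\bot\}$,
and each point of~$\alpha$ is dropped at exactly one stage.

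\begin{lemma}\label{lemma:anchor}
Let $x$ be dropped at stage~$r$, with anchor~$y$. Let $\beta$ be the set of points
of~$\alpha_r$ between $x$ and~$y$, both included. Then all values on~$\beta$ have
rank~$r$, and $y$ is the only point of~$\alpha_{r-1}$ in~$\beta$.
\end{lemma}
\begin{proof}
A value on~$\beta$ is a factor of the value on $\{x,y\}$, so its rank is at
least~$r$ by Lemma~\ref{lemma:rank}(a). It is at most~$r$ because
$\beta\subseteq\alpha_r$. In particular, $\beta$ cannot contain two points
of~$\alpha_{r-1}$.\qed
\end{proof}

\subsubsection*{The split.}

A \intro{block} of stage~$r$ consists of a point $y\in\alpha_{r-1}$ together with
all the points on one given side of~$y$ that are dropped at stage~$r$ with
anchor~$y$. By Lemma~\ref{lemma:anchor}, all values on such a block have rank~$r$.
Apply Lemma~\ref{lemma:block}, or its mirror image, to every block. Each point~$x$
dropped at stage~$r$ thereby receives an element $c(x)\in S_r$. The \intro{colour}
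of~$x$ is the pair
\[
(c(x),\ \text{side of $x$ on which its anchor lies})\ \in\
S\times\{\text{left},\text{right}\}\ .
\]
Number the colours that occur from $1$ to~$N$, by nondecreasing rank of their first
component. Let $s(x)$ be the number of the colour of~$x$.

We check that $s$ is ramseyan. Let $x<x'$ be $k$-neighbours. They have the same
colour, so they are dropped at the same stage~$r$ and have their anchors on the same
side. The points of $\alpha_{r-1}\setminus\{\bot\}$ have colours of rank less
than~$r$, hence levels less than~$k$. So $[x,x']$ does not meet~$\alpha_{r-1}$. By
Lemma~\ref{lemma:anchor}, an anchor is the nearest point of~$\alpha_{r-1}$ on its
side. Thus $x$ and~$x'$ have the same anchor. It follows that a class of
$k$-neighbours lies in one fibre of~$c$ within one block, and so it is homogeneous.

It remains to count the colours. If $r$ is the least rank in~$S$, then
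$\alpha_{r-1}=\{\bot\}$, so no colour in $S_r\times\{\text{right}\}$ occurs. Hence
$N\leq 2|S|-1$. If $\alpha$ is well ordered, then $\prec$ is~$<$ and every anchor is
on the left. Hence $N\leq|S|$. This proves Theorem~\ref{theorem:main}.\qed

\begin{example}
If $S$ is a group, all its elements have the same rank. Every point is then dropped
with anchor~$\bot$, and two points have the same level exactly when they have the
same value $\sigma(\bot,x)$. At the other extreme, let $S=\{a,o\}$ with all products
equal to~$o$. Label~$\omega$ by $\sigma(i,i+1)=a$, and take $a_0=a$. The even points
are dropped at stage $\rk a=4$ and the odd ones at stage $\rk o=2$, giving the split
$2,1,2,1,\dots$
\end{example}

\subsection{Optimality of the bound}
\label{subsection:optimal}

The factor~$2$ caused by the two sides is unavoidable, even for countable orderings.
Let $S$ be $\{1,\dots,n\}$ with the product~$\min$. Order $\ints^n$
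lexicographically, and let $\sigma(x,y)$ be the first index at which $x$ and~$y$
differ. This labelling is additive.

\begin{proposition}
Every ramseyan split of a nonempty initial or final segment~$J$ of~$\ints^n$ uses at
least $2n-1$ levels.
\end{proposition}
\begin{proof}
We argue by induction on~$n$, the case $n=1$ being trivial. For $n\geq2$, call
\intro{slice} the set of points with a given first coordinate. Values inside a slice
are at least~$2$, and values across slices are~$1$. So a homogeneous set with two
points in a slice is contained in that slice.

Let $k$ be the least level on~$J$. The points of level~$k$ form a homogeneous set,
and $J$ contains infinitely many consecutive slices. Hence there are adjacent slices
$B<B'$ in~$J$ with at most one point of level~$k$ each. Choose a final segment~$F$
of~$B$ and an initial segment~$F'$ of~$B'$, both nonempty and avoiding level~$k$.

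Let $l$ be the least level on the convex set $F\cup F'$. Its points of level~$l$ form
a homogeneous set, so one of $F$ and~$F'$ contains at most one of them. Shrinking
that one, we obtain a nonempty final or initial segment of a slice which avoids both
$k$ and~$l$. A slice is a copy of~$\ints^{n-1}$ with all values increased by one, and
the restriction of a ramseyan split to a convex set is ramseyan. By induction, this
segment uses at least $2n-3$ further levels.\qed
\end{proof}

\section{The deterministic variant}
\label{section:deterministic}

\subsection{The statement}

A split is \intro{forward ramseyan} if $mm'=m$ for any two values $m,m'$ on the same
class of $k$-neighbours. The following is the theorem
of~\cite[Section~6]{colcombet07}.

\begin{theorem}\label{theorem:deterministic}
Fix a finite semigroup~$S$. One can assign to each additive labelling~$\sigma$ of an
ordinal a forward ramseyan split of height at most~$|S|$, in such a way that the
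level of a point~$x$ depends only on the restriction of~$\sigma$ to~$[0,x]$.
\end{theorem}

\subsection{Proof of Theorem~\ref{theorem:deterministic}}

The sieve alone suffices; Lemma~\ref{lemma:block} is not needed. Fix once and for all
the element~$a_0$, and a numbering of~$S$ from $1$ to~$|S|$ by nondecreasing rank. Put
$\sigma(\bot,x)=a_0\,\sigma(0,x)$ and run the sieve in the order~$<$. Define
\[
s(x)=\text{the number of }\sigma(y,x)\ ,\qquad\text{where $y$ is the anchor of~$x$}\ .
\]
Whether $x$ is dropped at a given stage, and with which anchor, is decided by looking
only at $x$ and earlier points. So $s(x)$ depends only on the restriction of~$\sigma$
to~$[0,x]$.

Consider a class of $k$-neighbours, and let $a$ be the element numbered~$k$. The points
of the class are dropped at stage $r=\rk a$. As before, no point of~$\alpha_{r-1}$
separates them, so they share their anchor~$y$, and $\sigma(y,x)=a$ for each of them.
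Let $m,m'$ be values on the class. Then $am=a=am'$, and $m$ has rank~$r$ by
Lemma~\ref{lemma:anchor}. Hence $a(mm')=am$, where $mm'$ and~$m$ both belong to~$mS^1$.
Lemma~\ref{lemma:rank}(c) gives $mm'=m$.\qed

\end{document}
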